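# Loop equations from differential systems: all simply-laced types, and a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eynard, Belliard and Marchal attach correlators to a system $d\Psi=\Phi\Psi$ with reductive structure algebra $\mathfrak g$ and state loop equations for them. Their Cartan-current equations hold for $\mathfrak{gl}_r$ but fail in the generality stated. For plane domains and every reductive $\mathfrak g$, we determine all loop equations and compute their right-hand sides in closed form. For every simply-laced $\mathfrak g$ at level one, we prove a Cartan loop equation for each Weyl-invariant polynomial. We also prove that no other simple Lie algebra or level has a nontrivial one. Finally we extend the equations to other Riemann surfaces and to several insertions.

## 1. Setting and previous results

Let $\mathfrak g=\mathfrak z\oplus\bigoplus_i\mathfrak g_i$ be a complex reductive Lie algebra with centre $\mathfrak z$, simple factors $\mathfrak g_i$, Cartan subalgebra $\mathfrak h$ and simply connected group $G$. Let $\tau=\sum_j c_j\operatorname{Tr}_{\rho_j}$ be a linear combination of traces in finite-dimensional representations, such that $\kappa(a,b)=\tau(ab)$ is nondegenerate. Every nondegenerate invariant symmetric form arises this way.

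For a root $\alpha$ put $k_\alpha=\frac12\kappa(\alpha^\vee,\alpha^\vee)$. The *level* $k_i$ of $\mathfrak g_i$ is $k_\alpha$ for a long root of $\mathfrak g_i$. We call $\kappa$ *integral* if all $k_i$ are positive integers. We call it *basic* if all $\mathfrak g_i$ are simply laced and all $k_i=1$. Basic examples are $\tau=\operatorname{Tr}$ on $\mathfrak{gl}_r$, $\frac12\operatorname{Tr}$ on $\mathfrak{so}_{2r}$, and $\frac1{60}\operatorname{Tr}_{\rm ad}$ on $E_8$.

Let $\Phi$ be a holomorphic $\mathfrak g$-valued 1-form on a Riemann surface $\Sigma$. Let $\Psi:\tilde\Sigma\to G$ solve $d\Psi=\Phi\Psi$ on the universal cover. Let $S(x,y)$ be a $(\frac12,\frac12)$-form on $\Sigma^2$, holomorphic off the diagonal, with $S=\frac1{y-x}+O(1)$ in local coordinates. The *planar case* is $\Sigma\subset\mathbb C$ with $S=\frac1{y-x}$.

Consider symbols $X_i=x_i.a_i$, where $a_i\in\mathfrak g$ and the $x_i\in\tilde\Sigma$ have distinct projections. Put $M_i=\operatorname{Ad}_{\Psi(x_i)}a_i$. The connected correlators are $\hat W(X_1)=\kappa(\Phi(x_1),M_1)$ and, for $n\ge2$,

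$$\hat W(X_1,\dots,X_n)=(-1)^{n-1}\sum_{(i_1\dots i_n)}\tau(M_{i_1}\cdots M_{i_n})\,S(x_{i_1},x_{i_2})\cdots S(x_{i_n},x_{i_1}).\tag{1}$$

The sum is over the $(n-1)!$ cyclic orders. The full correlator $W(X)$ of $X=(X_1,\dots,X_n)$ is the sum, over set partitions of $X$, of the products of the $\hat W$ of the blocks.

These are the correlators of [EBM] when $\tau=\operatorname{Tr}_\rho$, except that $S$ is minus their inverse prime form. This sign makes their rule for coinciding points agree with the finite part of the planar kernel $\Psi(x)^{-1}\Psi(y)S(x,y)$.

Let $R=\mathbb C[\epsilon_1,\dots,\epsilon_n]/(\epsilon_1^2,\dots,\epsilon_n^2)$. Write $\epsilon_I=\prod_{i\in I}\epsilon_i$, and let $[\epsilon]$ extract the coefficient of $\epsilon_1\cdots\epsilon_n$. Define

$$Z_\epsilon=\sum_{I\subset\{1,\dots,n\}}\epsilon_I\,W(X_I),$$

$$\mathcal M_\epsilon(x)=\sum_{k\ge1}(-1)^k\sum_{i_1,\dots,i_k\ \rm distinct}\epsilon_{i_1}\cdots\epsilon_{i_k}\,M_{i_1}\cdots M_{i_k}\,S(x,x_{i_1})S(x_{i_1},x_{i_2})\cdots S(x_{i_k},x).$$

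A priori $\mathcal M_\epsilon$ takes values in $U(\mathfrak g)\otimes R$.

### What was known

**Type A.** For $\mathfrak{gl}_r$ with $\tau=\operatorname{Tr}$,

$$\sum_{i_1<\dots<i_k}W(x.E_{i_1i_1},\dots,x.E_{i_ki_k},X)=[\epsilon]\,Z_\epsilon\operatorname{Tr}\Lambda^k\big(\Phi(x)+\mathcal M_\epsilon(x)\big).\tag{2}$$

Up to signs and the factor $Z_\epsilon$, this is the $\mathfrak{gl}_r$ case of the main theorem of [EBM], which extends [BE, BBE]. It is the case used in the later works [BEM, BBKN, BCGS]. The right side is single-valued in $x$. The left side contains only Cartan currents at $x$. This matters for topological recursion, because it is the Cartan correlators of a WKB solution that expand in powers of $\hbar$.

**General $\mathfrak g$.** For Fuchsian systems on the sphere, Belliard, Eynard and Ribault [BER] proved that Casimir tensors, summed over a basis of all of $\mathfrak g$, give rational insertions. They also proposed a conformal field theory interpretation through the level-one W-algebra of a simply-laced $\mathfrak g$. That idea guides this paper. The normalised trace $\operatorname{Tr}_{\rm ad}/2h^\vee$ appears in the Drinfeld–Sokolov correlators of [BDY].

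**The general statement in [EBM].** The arXiv version of [EBM] asserts the analogue of (2) for all $(\mathfrak g,\rho)$, with $\det_\rho$ on the right. This is false. Take $\mathfrak{sl}_2$ with standard basis $e,h,f$, and take $\rho={\rm ad}$, $\Phi=e+f$, $\Psi=\exp(x\Phi)$ and $n=0$. The quadratic Cartan expression of [EBM] is a multiple of
$$(\operatorname{Tr}_\rho h\Phi)^2-\operatorname{Tr}_\rho (h\Phi h\Phi)=0,$$
whereas $\det_\rho(y-\Phi)=y^3-4y$. The version summed over a basis of $\mathfrak g$ also fails: for $\mathfrak{gl}_r$ it gives $2\operatorname{Tr}\Lambda^2\Phi$ in place of $\operatorname{Tr}\Lambda^2\Phi$.

To my knowledge, no closed analogue of (2) was known in types D and E, and the loop equations had not been classified.

## 2. Results

### Local fields

Let $V$ be the vacuum module of the affine algebra
$$[a(m),b(n)]=[a,b](m+n)+m\,\delta_{m+n,0}\,\kappa(a,b),\qquad a(m)=at^m .$$
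It is generated by a vector $\mathbf 1$ with $a(m)\mathbf 1=0$ for $m\ge0$. It is graded by weight, with $a(-m)$ of weight $m$. For $v=b_1(m_1)\cdots b_k(m_k)\mathbf 1$ define, in a local coordinate,

$$W(x.v,X)=\operatorname*{Res}_{z_1=x}\cdots\operatorname*{Res}_{z_k=x}\ \prod_j(z_j-x)^{m_j}\;W(z_1.b_1,\dots,z_k.b_k,X).\tag{3}$$

Section 3 shows that this is well defined and linear in $v\in V$. Thus $V$ parametrises the constant-coefficient expressions obtained by letting points collide in the correlators. A *loop equation* says that such an expression is single-valued in $x$, that is, independent of the lift of $x$ to $\tilde\Sigma$.

### Differential polynomials

Let $\mathcal P(\mathfrak g)$ be the algebra of polynomials $F[A]$ in the coefficients of $A(t)=\sum_{m\ge0}A_mt^m\in\mathfrak g[[t]]$. Give $A_m$ weight $m+1$. Call $F$ *invariant* if $F[\operatorname{Ad}_gA]=F[A]$ for all constant $g\in G$. For a $\mathfrak g$-valued function $B$, let $F^\nabla[B](x)$ be the value of $F$ at
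$$A_m=\tfrac1{m!}\nabla^mB(x),\qquad \nabla=\partial_x-\operatorname{ad}\Phi .$$

Let $\pi\subset V$ be the subspace generated from $\mathbf 1$ by the modes of $\mathfrak h$. The substitution $\kappa(h,A_m)\mapsto h(-m-1)$ gives an isomorphism $\mathcal P(\mathfrak h)\to\pi$, written $f\mapsto{:}f{:}$. A *Cartan loop equation* is a loop equation with $v\in\pi$.

Put $G_+=\exp(t\mathfrak g[[t]])$. Each $A$ equals $\gamma^{-1}\gamma'$ for a unique $\gamma\in G_+$. Let $\mathcal O_i$ be the adjoint orbit of a long root vector of $\mathfrak g_i$.

**Definition.** For integral $\kappa$, a polynomial $F$ is *admissible* if
$$\deg_s F\big[A+s\operatorname{Ad}_{\gamma^{-1}}e\big]\le k_i\qquad\text{for all } A,\ i \text{ and } e\in\mathcal O_i .$$
For $F=p(A_0)$ this says that $\deg_s p(a+se)\le k_i$ for all $a\in\mathfrak g$.

**Theorem A (all loop equations).** *In the planar case, for any $\mathfrak g$ and $\tau$, there is a $G$-equivariant linear map $V\to\mathcal P(\mathfrak g)$, $v\mapsto F_v$, with the following properties.*

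1. *$\mathcal M_\epsilon$ takes values in $\mathfrak g\otimes R$. With $A_\epsilon=\operatorname{Ad}_{\Psi^{-1}}(\Phi+\mathcal M_\epsilon)$, we have $W(x.v,X)=[\epsilon]\,Z_\epsilon\,F_v[A_\epsilon(x+t)]$.*
2. *If $F_v$ is invariant, then for all $\Phi$ and $X$,*
$$W(x.v,X)=[\epsilon]\,Z_\epsilon\,F_v^\nabla[\Phi+\mathcal M_\epsilon](x),\tag{4}$$
*which is single-valued in $x$. Conversely, if $W(x.v)$ is single-valued for every Fuchsian system, then $F_v$ is invariant.*
3. *For integral $\kappa$, the polynomials $F_v$ are exactly the admissible polynomials.*

This repairs the statement of [EBM] in the planar case. If $\tau=\operatorname{Tr}_\rho$, the coefficients of $\det_\rho(y-A_0)$ are admissible. Indeed, their degree in $s$ is at most $\operatorname{rank}\rho(e)$. A $d$-dimensional irreducible summand for the root $\mathfrak{sl}_2$ contributes $d-1$ to this rank and $(d^3-d)/6\ge d-1$ to the level. So $[\epsilon]Z_\epsilon\det_\rho(y-\Phi-\mathcal M_\epsilon)$ is always the right side of a loop equation, though not in general a Cartan one.

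**Theorem B (Cartan loop equations in types A, D, E).** *Let $\kappa$ be basic, in the planar case.*

1. *For every invariant admissible $F$, and all $\Phi$ and $X$,*
$$\boxed{\,W\big(x.{:}F|_{\mathfrak h}{:}\,,X\big)=[\epsilon]\,Z_\epsilon\,F^\nabla[\Phi+\mathcal M_\epsilon](x).\,}\tag{5}$$
2. *The following are invariant and admissible, coefficient by coefficient in $y$ or $u$:*
   - *$\kappa(A_0,A_0)$;*
   - *$\det(y-A_0)$ for $\mathfrak{gl}_r$, and $\operatorname{Pf}(A_0)$ for $\mathfrak{so}_{2r}$;*
   - *$\chi_\lambda(u)=\operatorname{Tr}_\lambda\gamma(u)$, for $\mathfrak g$ simple and $\lambda$ a minuscule representation;*
   - *$\chi_{\rm ad}(u)=\operatorname{Tr}_{\rm ad}\gamma(u)+u^2\kappa(A(u),A(0))$, for $\mathfrak g$ simple.*
3. *For every homogeneous Weyl-invariant polynomial $p$ on $\mathfrak h$, there is an invariant admissible $F$ with $F|_{\mathfrak h}=p(A_0)+(\text{terms of polynomial degree}<\deg p)$.*

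The choice $F=\det(y-A_0)$ in (5) gives (2).

**Theorem C (there are no others).** *Consider the planar case, for any $\mathfrak g$ and $\tau$. Let $\mathfrak g'$ be the sum of $\mathfrak z$ and the simply-laced factors of level one. For $f\in\mathcal P(\mathfrak h)$ the following are equivalent:*

- *$W(x.{:}f{:})$ is single-valued for every Fuchsian system;*
- *$f=F|_{\mathfrak h}$, where $F$ is an invariant admissible polynomial for $\mathfrak g'$, pulled back by the projection $\mathfrak g\to\mathfrak g'$.*

For simple $\mathfrak g$ and $\tau=\operatorname{Tr}_\rho$, the level is the Dynkin index of $\rho$. Its least nonzero value is $2,6,12,60$ for $D_r\ (r\ge4)$, $E_6$, $E_7$, $E_8$. In type A, the only irreducible representations of index 1 are the defining one and its dual [D]. So with the unnormalised traces of [EBM], nonconstant Cartan loop equations exist only for these representations of $\mathfrak{sl}_r$, up to trivial summands.

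### Other Riemann surfaces

Let $\omega$ denote the full correlators for $\Phi=0$, $\Psi=1$. Directly from (1),

$$W(X)=\sum_{I\subset\{1,\dots,n\}}\omega\big((x_i.M_i)_{i\in I}\big)\prod_{i\notin I}\kappa(\Phi(x_i),M_i).\tag{6}$$

Put $U_y(t)=\Psi(y+t)\Psi(y)^{-1}\in G_+$. It solves $U'=\Phi(y+t)U$ with $U(0)=1$. Hence, for $v\in V$, the vector $U_yv$ is a polynomial in $\Phi(y),\Phi'(y),\dots$.

**Theorem D.**

1. *For any $\mathfrak g,\tau,\Sigma,S$ and any $G$-invariant $v_1,\dots,v_m\in V$,*
$$W\big((y_j.v_j)_j,X\big)=\sum_I\omega\big((y_j.U_{y_j}v_j)_j,(x_i.M_i)_{i\in I}\big)\prod_{i\notin I}\kappa(\Phi(x_i),M_i).\tag{7}$$
*In particular this is single-valued in every $y_j$.*
2. *The same holds for the Cartan fields $v_j={:}F_j|_{\mathfrak h}{:}$ of Theorem B in each of these cases:*
   - *(a) the planar case with $\kappa$ basic;*
   - *(b) $\mathfrak{gl}_r$ or $\mathfrak{sl}_r$ with $\tau=\operatorname{Tr}$, and any $\Sigma,S$;*
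   - *(c) $\mathfrak{so}_{2r}$ with $\tau=\frac12\operatorname{Tr}$, any $\Sigma$, and any antisymmetric $S$;*
   - *(d) $\mathfrak g$ simple and simply laced, $\Sigma$ open in a compact Riemann surface, and $W$ defined by (6), where $\omega$ denotes the current correlators of a level-one vacuum conformal block.*
3. *In case (c), let $h_1,\dots,h_r$ be the standard orthonormal basis of $\mathfrak h$, and normalise $\operatorname{Pf}(\sum c_ih_i)=\prod c_i$. Then*
$$W(x.h_1,\dots,x.h_r,X)=[\epsilon]\,Z_\epsilon\operatorname{Pf}\big(\Phi(x)+\mathcal M_\epsilon(x)\big).$$

The converse statements are proved only in the planar case, and they refer to the collision limits (3). For type E in positive genus, I claim Cartan equations for the correlators of case (d), not for those defined by (1).

## 3. Local fields and the gauge formula

In this section $\Sigma$ and $S$ are arbitrary. The planar case of the first lemma is in [BER].

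**Lemma 1.** *As $x\to y$,*
$$\omega(x.a,y.b,X)=\frac{\kappa(a,b)\,\omega(X)}{(x-y)^2}+\frac{\omega(y.[a,b],X)}{x-y}+O(1).\tag{8}$$

*Proof.* Write $\hat\omega$ for the connected correlators. The one-point function vanishes. The product $-S(x,y)S(y,x)$ is symmetric, so it equals $(x-y)^{-2}+O(1)$. Hence $\hat\omega(x.a,y.b)=\kappa(a,b)(x-y)^{-2}+O(1)$.

For nonempty $X$, the singular terms of $\hat\omega(x.a,y.b,X)$ come from cyclic orders in which $x$ and $y$ are adjacent. The two adjacent orders contribute $ab/(y-x)$ and $ba/(x-y)$ inside the trace. With the sign in (1), the total is $\hat\omega(y.[a,b],X)/(x-y)+O(1)$. Summing over set partitions gives (8). ∎

Define $\omega(x.v,X)$ by (3). Exchanging two consecutive contours, in variables $z$ and $w$, changes the result by the residue at $z=w$. By (8), this change is the insertion of $[a,b](m+n)+m\delta_{m+n,0}\kappa(a,b)$. The innermost residue vanishes if $m_k\ge0$. Hence $\omega(x.v,X)$ is well defined on $V$.

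The same construction applies at several distinct points, and $x.a(-1)\mathbf 1$ is the insertion $x.a$. For a convergent $\mathfrak g$-valued Laurent series $f$, the definition gives

$$\omega(x.fv,\dots)=\operatorname*{Res}_{z=x}\omega\big(z.f(z-x),\,x.v,\dots\big).\tag{9}$$

The group $G[[t]]=G\ltimes G_+$ acts on $V$ and fixes $\mathbf 1$. Here $G$ acts through the adjoint action on modes, and $t\mathfrak g[[t]]$ exponentiates because it lowers weight. Integrating the commutation relations gives the operator identity

$$\gamma f\gamma^{-1}=\operatorname{Ad}_\gamma f+\operatorname*{Res}_{t=0}\kappa(\gamma^{-1}\gamma',f)\,dt.\tag{10}$$

**Lemma 2.** *Put $\Psi_x(t)=\Psi(x+t)$. The insertions (3) are well defined on $V$, and*
$$W(x_1.v_1,\dots,x_n.v_n)=\omega(x_1.\Psi_{x_1}v_1,\dots,x_n.\Psi_{x_n}v_n).$$

*Proof.* By (6), inserting $z.b$ in $W$ amounts to inserting $z.\operatorname{Ad}_{\Psi(z)}b$ in $\omega$ and adding the term that multiplies by the scalar $\kappa(\Psi^{-1}\Psi'(z),b)$. By (9) and (10), the operation $\operatorname{Res}_{z=x}(z-x)^m$ therefore acts on the vector at $x$ in $\omega$ as $\Psi_xb(m)\Psi_x^{-1}$. Take the residues in turn and use $\Psi_x\mathbf 1=\mathbf 1$. ∎

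This proof uses only (6) and (8). It is unchanged if scalars are extended to $R$ and $\Psi$ takes values in the group $G(R)$ with Lie algebra $\mathfrak g\otimes R$.

## 4. The polynomials $F_v$

Let $\langle v\rangle$ be the coefficient of $\mathbf 1$ in $v$. Define
$$F_v[A]=\langle\gamma v\rangle,\qquad \gamma\in G_+,\quad \gamma^{-1}\gamma'=A .$$
The coefficients of $A$ and of $\log\gamma$ are related by a triangular polynomial change of variables. So $\mathcal P(\mathfrak g)$ is the algebra of polynomial functions on $G_+$, and $F_v\in\mathcal P(\mathfrak g)$. The map $v\mapsto F_v$ is $G$-equivariant and preserves weight.

Put $\mathfrak g_\pm=t^{\pm1}\mathfrak g[t^{\pm1}]$. The pairing
$$(\xi_1\cdots\xi_n,F)=\partial_{s_1}\cdots\partial_{s_n}F(e^{s_1\xi_1}\cdots e^{s_n\xi_n})\big|_{s=0}$$
identifies $\mathcal P(\mathfrak g)$ with the graded dual of $U(\mathfrak g_+)$. It satisfies $(u,F_v)=\langle uv\rangle$.

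The functional $\langle\cdot\rangle$ kills $\mathfrak g[t^{-1}]V$. By the Poincaré–Birkhoff–Witt theorem, $F_v=0$ therefore holds exactly when $\langle uv\rangle=0$ for every word $u$ in the modes. Thus the kernel of $v\mapsto F_v$ is the maximal proper graded submodule $N\subset V$. Put $L=V/N$. Then $F_v$ is invariant exactly when the image of $v$ lies in $L^G$.

**Lemma 3.** *For $f\in\mathcal P(\mathfrak h)$ we have $F_{{:}f{:}}|_{\mathfrak h}=f$. In particular $\pi$ embeds in $L$.*

*Proof.* If $A$ is $\mathfrak h$-valued, (10) gives $\gamma\,h(-m-1)\,\gamma^{-1}=h(-m-1)+\kappa(h,A_m)$. Apply this to each factor of a monomial and take the coefficient of $\mathbf 1$. ∎

The next argument is of Borel–Weil type. It is an affine analogue of Zhelobenko's indicator systems [Z].

**Lemma 4.** *For integral $\kappa$, the image of $v\mapsto F_v$ is the space of admissible polynomials.*

*Proof.* For a simple factor at positive integral level $k_i$, the maximal proper submodule of the vacuum module is generated by the singular vector $e_\theta(-1)^{k_i+1}\mathbf 1$, where $\theta$ is the highest root [K, Cor. 10.4]. The vacuum module of $\mathfrak z$ is irreducible. The vectors $e(-1)^{k_i+1}\mathbf 1$ with $e\in\mathcal O_i$ span a $\mathfrak g$-stable space killed by $\mathfrak g_+$. Therefore
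$$N=\sum_i\sum_{e\in\mathcal O_i}U(\mathfrak g_-)\,e(-1)^{k_i+1}\mathbf 1.\tag{11}$$

The map $\sigma(a(m))=-a(-m)$ extends to an anti-involution of the algebra of modes, and $\langle\sigma(u)\mathbf 1\rangle=\langle u\mathbf 1\rangle$. Hence $\langle uu'\mathbf 1\rangle=\langle\sigma(u')\sigma(u)\mathbf 1\rangle$. So $u\in U(\mathfrak g_+)$ annihilates every $F_v$ exactly when $\sigma(u)\mathbf 1\in N$.

Since $V$ is free over $U(\mathfrak g_-)$ on $\mathbf 1$, (11) shows that the annihilator of the image is $\sum_{i,e}e(1)^{k_i+1}U(\mathfrak g_+)$. All graded pieces are finite-dimensional. So $F$ lies in the image exactly when it pairs to zero with this space, that is, when
$$\partial_s^{k_i+1}F(e^{ste}\gamma)\big|_{s=0}=0\qquad\text{for all }\gamma\in G_+,\ i,\ e\in\mathcal O_i.$$
Replacing $\gamma$ by $e^{s_0te}\gamma$ shows that this is equivalent to $\deg_sF(e^{ste}\gamma)\le k_i$. Finally, $e^{ste}\gamma$ corresponds to $A+s\operatorname{Ad}_{\gamma^{-1}}e$. ∎

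## 5. Proof of Theorem A

Part 3 is Lemma 4.

**Step 1: the case $n=0$.** In the planar case $\omega(z_1.b_1,\dots,z_k.b_k)$ is translation invariant and homogeneous of degree $-k$. Rescaling the contours in (3) shows that $\omega(x.v)=0$ for $v$ of positive weight. Hence $\omega(x.v)=\langle v\rangle$. Lemma 2 now gives

$$W(x.v)=\langle\Psi_xv\rangle=\langle\Psi(x)^{-1}\Psi_xv\rangle=F_v\big[(\Psi^{-1}\Psi')(x+t)\big].\tag{12}$$

**Step 2: absorbing the other points.** This step holds for any $\Sigma$ and $S$. It is the resummation used in [EBM]. In any finite-dimensional representation put $K(x,y)=\Psi(x)^{-1}\Psi(y)S(x,y)$. Then (1) reads

$$\hat W(X)=(-1)^{n-1}\sum_{(i_1\dots i_n)}\tau\big(a_{i_1}K(x_{i_1},x_{i_2})\cdots a_{i_n}K(x_{i_n},x_{i_1})\big).\tag{13}$$

Define
$$K_\epsilon(x,y)=K(x,y)+\sum_{k\ge1}(-1)^k\!\!\sum_{i_1,\dots,i_k\ \rm distinct}\!\!\epsilon_{i_1}\cdots\epsilon_{i_k}K(x,x_{i_1})a_{i_1}K(x_{i_1},x_{i_2})\cdots a_{i_k}K(x_{i_k},y).$$
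Then $A_\epsilon(x)=\Psi^{-1}\Psi'(x)+(K_\epsilon-K)(x,x)$.

For a nonempty list $Y$ of further insertions, put $\hat W^\epsilon(Y)=\sum_I\epsilon_I\hat W(Y,X_I)$. Cut each cycle at the points of $Y$. This shows that $\hat W^\epsilon(y.b)=\tau(bA_\epsilon(y))$, and that for $|Y|\ge2$ the function $\hat W^\epsilon(Y)$ is given by (13) with $K_\epsilon$ in place of $K$.

Let $W^\epsilon$ be the corresponding sum over set partitions of $Y$. Separating the blocks that do not meet $Y$ gives

$$W(Y,X)=[\epsilon]\,Z_\epsilon\,W^\epsilon(Y).\tag{14}$$

**Step 3: in the planar case, $K_\epsilon$ comes from a differential system.** This is an algebraic form of the insertion operator of [BE, BBE]. Let $K^{(j)}$ be $K_\epsilon$ with $\epsilon_{j+1}=\dots=\epsilon_n=0$. Since $\epsilon_i^2=0$,
$$K^{(j)}(x,y)=K^{(j-1)}(x,y)-\epsilon_jK^{(j-1)}(x,x_j)\,a_j\,K^{(j-1)}(x_j,y).$$
Define $G(R)$-valued functions by $\Psi^{(0)}=\Psi$ and
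$$\Psi^{(j)}(x)=\exp\Big(-\frac{\epsilon_j\mu_j}{x-x_j}\Big)\Psi^{(j-1)}(x),\qquad \mu_j=\operatorname{Ad}_{\Psi^{(j-1)}(x_j)}a_j .$$
We have the identity
$$\frac1{y-x}\Big(1+\frac{\epsilon_j\mu_j}{x-x_j}\Big)\Big(1-\frac{\epsilon_j\mu_j}{y-x_j}\Big)=\frac1{y-x}-\frac{\epsilon_j\mu_j}{(x_j-x)(y-x_j)}.$$
By induction it gives $K^{(j)}(x,y)=\Psi^{(j)}(x)^{-1}\Psi^{(j)}(y)/(y-x)$.

Put $\Psi_\epsilon=\Psi^{(n)}$. Taking finite parts at $y=x$ gives $A_\epsilon=\Psi_\epsilon^{-1}\Psi_\epsilon'$ in every finite-dimensional representation. These representations separate the elements of $U(\mathfrak g)$. So $A_\epsilon$, and hence $\mathcal M_\epsilon$, takes values in $\mathfrak g\otimes R$.

By Step 2, the $W^\epsilon$ are exactly the correlators of $\Psi_\epsilon$. Formula (12) over $R$ gives $W^\epsilon(x.v)=F_v[A_\epsilon(x+t)]$. Together with (14), this proves part 1.

**Step 4: invariance.** We have $\partial_x\operatorname{Ad}_{\Psi^{-1}}B=\operatorname{Ad}_{\Psi^{-1}}\nabla B$. So the Taylor coefficients of $A_\epsilon$ at $x$ are $\frac1{m!}\operatorname{Ad}_{\Psi(x)^{-1}}\nabla^m(\Phi+\mathcal M_\epsilon)$. For invariant $F_v$, part 1 therefore becomes (4). The right side of (4) does not involve $\Psi(x)$, so it is single-valued.

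For the converse, suppose $F_v$ depends only on $A_0,\dots,A_{d-1}$. Fix distinct nonzero $p_0,\dots,p_d\in\mathbb C$ and consider
$$\Phi=\sum_{j=0}^d\frac{P_j}{x-p_j},\qquad P_j\in\mathfrak g,\qquad \Psi(0)=1 .$$
Let $A_m$ be the Taylor coefficients of $A=\Psi^{-1}\Psi'$ at $0$. Let $C$ be the monodromy along a loop that winds once around $p_0$ and not around the other poles.

The holomorphic map $(P_j)\mapsto(C,A_0,\dots,A_{d-1})$ has differential at $0$ given by
$$(P_j)\mapsto\Big(2\pi iP_0,\ \big(-\textstyle\sum_jp_j^{-m-1}P_j\big)_{0\le m<d}\Big).$$
This is invertible by the Vandermonde determinant. So the image of the map contains an open subset of $G\times\mathfrak g^d$.

Continuation along the loop replaces $A$ by $\operatorname{Ad}_{C^{-1}}A$. By (12), single-valuedness gives $F_v[\operatorname{Ad}_{C^{-1}}A]=F_v[A]$ on this open set. By analytic continuation it holds on all of $G\times\mathfrak g^d$. ∎

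## 6. Proof of Theorem B

**Part 1.** For simply-laced factors at level one, the Frenkel–Kac theorem [FK] gives $L\cong\bigoplus_\beta\pi\otimes e^\beta$. Here $\beta$ runs over the root lattice, and $\pi\otimes e^\beta$ is the $\mathfrak h$-weight space of weight $\beta$. Hence $L^G\subset\pi$.

Let $F$ be invariant and admissible. By Lemma 4, $F=F_v$ for some $v$, and the image of $v$ lies in $L^G$. So $F=F_{{:}f{:}}$ for some $f\in\mathcal P(\mathfrak h)$. Lemma 3 forces $f=F|_{\mathfrak h}$. Now (5) is (4).

**Part 2.** Invariance is clear in each case. We check that the degree in $s$ is at most one.

For $\kappa(A_0,A_0)$ this follows from $\kappa(e,e)=0$. In $\mathfrak{gl}_r$ the matrix $e$ has rank one, which settles the determinant. In $\mathfrak{so}_{2r}$ it has rank two, so $\operatorname{Pf}^2=\pm\det$ has degree at most two. In a minuscule representation $e^2=0$, so $\operatorname{Tr}_\lambda(e^{sue}\gamma(u))$ has degree at most one.

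In the adjoint representation, $(\operatorname{ad}e)^2b=-2\kappa(e,b)e$ and $(\operatorname{ad}e)^3=0$. So $\chi_{\rm ad}(u)$ has degree at most two in $s$. Its coefficient of $s^2$ is
$$\tfrac{u^2}2\operatorname{Tr}\big((\operatorname{ad}e)^2\operatorname{Ad}_{\gamma(u)}\big)+u^2\kappa\big(\operatorname{Ad}_{\gamma(u)^{-1}}e,e\big)=-u^2\kappa\big(e,\operatorname{Ad}_{\gamma(u)}e\big)+u^2\kappa\big(e,\operatorname{Ad}_{\gamma(u)}e\big)=0 .$$

**Part 3.** By part 1, the vectors ${:}F|_{\mathfrak h}{:}$ form the space $L^G$. This is a vertex subalgebra of the Heisenberg vertex algebra $\pi$, because $G$ acts on $L$ by automorphisms. By Wick's theorem, the normally ordered product of ${:}f{:}$ and ${:}\tilde f{:}$ is ${:}f\tilde f{:}$ plus terms of lower polynomial degree. It therefore suffices to treat a set of homogeneous generators of the Weyl invariants.

Linear forms on $\mathfrak z$ are admissible, so we may assume $\mathfrak g$ is simple. On $\mathfrak h$ we have
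$$\chi_\lambda(u)=\sum_{\mu\text{ weight of }\lambda}e^{\int_0^u\mu(A)},\qquad \chi_{\rm ad}(u)=\dim\mathfrak h+\sum_{\alpha\text{ root}}e^{\int_0^u\alpha(A)}+u^2\kappa(A(u),A(0)).$$
The coefficient of $u^d$ in the first series is $\frac1{d!}\sum_\mu\mu(A_0)^d$ plus terms of lower degree. For $d\ge3$, the coefficient in the second is $\frac1{d!}\sum_\alpha\alpha(A_0)^d$ plus terms of lower degree.

Together with $\kappa(A_0,A_0)$, these power sums generate the Weyl invariants:

- In type A, use the defining representation.
- In type $D_r$, the vector representation gives the even power sums of the coordinates. The difference of the degree-$r$ power sums for the two half-spin representations is a nonzero multiple of the product of the coordinates.
- In types $E_6,E_7,E_8$, use the 27 weights, the 56 weights and the 240 roots respectively. Their power sums in the fundamental degrees form a basic set of invariants [M]. ∎

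The algebra $L^G$ is the W-algebra of $\mathfrak g$ at central charge $\dim\mathfrak h$. The vectors given by $\chi_{\rm ad}|_{\mathfrak h}$ and $\chi_\lambda|_{\mathfrak h}$ are, up to normalisation, those found by I. Frenkel and by Bakalov and Milanov; see [BM, §2]. Equation (5) evaluates them in the correlators of an arbitrary differential system.

## 7. Proof of Theorem C

The vacuum module of $\mathfrak g$ is the tensor product of those of $\mathfrak g'$ and of the other factors. For $v$ in the first tensor factor, $F_v$ is the pullback of the polynomial computed for $\mathfrak g'$. So the second condition implies the first, by Theorem A(2) and the proof of Theorem B(1).

Conversely, suppose $W(x.w)$ is single-valued for every Fuchsian system, where $w={:}f{:}$. By Theorem A(2), $w\in\pi\cap L^G$.

**Claim.** *If $\alpha$ is a root with $k_\alpha\ne1$, then $\alpha^\vee(m)w=0$ for all $m>0$.*

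Write $k=k_\alpha$. It is nonzero because $\kappa$ is nondegenerate. Let $\mathfrak s\cong\mathfrak{sl}_2$ be the root subalgebra of $\alpha$, and let $\mathfrak t=\ker\alpha\subset\mathfrak h$. Then $\mathfrak h=\mathbb C\alpha^\vee\oplus\mathfrak t$ is an orthogonal sum, and the modes of $\mathfrak t$ commute with those of $\mathfrak s$.

Define a $G$-equivariant linear map $Q:\operatorname{Sym}^2\mathfrak g\to\operatorname{End}L$ by
$$Q(a^2)=a(0)^2+2\sum_{m>0}a(-m)a(m).$$
Let $c_{\mathfrak s}$ and $c_{\mathfrak t}$ be the symmetric tensors dual to $\kappa|_{\mathfrak s}$ and $\kappa|_{\mathfrak t}$. Let $H$ be the weight operator on $L$, and put $D=H-\frac12Q(c_{\mathfrak t})$. This operator commutes with the root subgroup $SL_2$. It multiplies a monomial of $\pi$, in modes of $\alpha^\vee$ and of $\mathfrak t$, by the total weight of its $\alpha^\vee$-modes.

Put $b=\alpha^\vee/\sqrt{2k}$, so that $\kappa(b,b)=1$. On $\pi$ we have
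$$Q(b^2)=2D,\qquad Q(c_{\mathfrak s})=\frac{2(k+2)}k\,D.\tag{15}$$
The first identity follows from the Heisenberg relations. The second follows from $Q(c_{\mathfrak s})\mathbf 1=0$ and the Sugawara relation
$$[Q(c_{\mathfrak s}),a(m)]=-\frac{2(k+2)}k\,m\,a(m)\qquad(a\in\mathfrak s).$$
This relation also holds at $k=-2$ [K, §12.8].

Since $w$ is invariant in $L$, for every $g\in SL_2$ we get
$$Q\big((\operatorname{Ad}_gb)^2\big)w=g\,Q(b^2)\,w=2gDw=2Dw .$$
Average this over $g\in SU(2)$. The average of $(\operatorname{Ad}_gb)^2$ is an invariant element of $\operatorname{Sym}^2\mathfrak s$ whose contraction with $\kappa$ is 1. It therefore equals $c_{\mathfrak s}/3$, and so $Q(c_{\mathfrak s})w=6Dw$.

Comparison with (15) gives $(k-1)Dw=0$ in $L$. By Lemma 3 the same holds in $\pi$. Since $k\neq1$, the vector $w$ contains no $\alpha^\vee$-modes. This proves the claim.

Now let $\mathfrak g_i$ be a factor not contained in $\mathfrak g'$. It has a root with $k_\alpha\ne1$: take a long root if $k_i\ne1$, and a short root if $k_i=1$. The Weyl conjugates of $\alpha$ have the same $k_\alpha$, and their coroots span $\mathfrak h\cap\mathfrak g_i$.

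For $m>0$, the mode $h(m)$ acts on $\mathcal P(\mathfrak h)$ as $m$ times the derivative in the variable $A_{m-1}$ along $h$. By the claim, $f$ depends only on the $\mathfrak g'$-component of $A$. So $F_w$ is the pullback of an invariant polynomial for $\mathfrak g'$. It is admissible by Lemma 4 applied to $\mathfrak g'$, and it restricts to $f$ by Lemma 3. ∎

## 8. Proof of Theorem D

**Part 1.** We have $\Psi_y=U_y\Psi(y)$, so $\Psi_yv=U_yv$ for invariant $v$. By (10),
$$\Psi_{x_i}\,a_i(-1)\mathbf 1=M_i(-1)\mathbf 1+\kappa(\Phi(x_i),M_i)\mathbf 1 .$$
Lemma 2 now gives (7).

**Part 2.** The vectors ${:}F_j|_{\mathfrak h}{:}$ are invariant modulo $N$, and $N$ is stable under $G[[t]]$. The proof of part 1 therefore applies once we know that $\omega$ vanishes whenever a vector of $N$ is inserted.

By (11), every such correlator is a sum of iterated residues of functions $\omega(x.e(-1)^2\mathbf 1,X)$, where $e\in\mathcal O_i$ and $X$ consists of currents. By (8), $\omega(y.e,x.e,X)$ is regular at $y=x$. So it suffices to prove
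$$\omega(y.e,x.e,X)\big|_{y=x}=0.\tag{16}$$

*Case (a).* This follows from Theorem A(1), since $F_v=0$ for $v\in N$.

*Cases (b) and (c).* Apply (14) with $\Psi=1$ and put $B=\mathcal M_\epsilon(x)$. Since $K=S$ is scalar and $e^2=0$ as a matrix, the left side of (16) is
$$[\epsilon]\,Z_\epsilon\big(\tau(eB)^2-\tau(eBeB)\big).$$
It vanishes if $eBe=\tau(eB)\,e$. In case (b) this holds because $e$ has rank one.

In case (c), realise $\mathfrak{so}_{2r}$ as antisymmetric matrices. Transposition reverses a product of $k$ matrices $M_i$ and multiplies it by $(-1)^k$. Reversing the accompanying product of $k+1$ factors $S$ gives $(-1)^{k+1}$. Hence $B^T=-B$. Write $e=pq^T-qp^T$, where $p$ and $q$ span an isotropic plane. Then
$$eBe=(q^TBp)\,e=\tfrac12\operatorname{Tr}(eB)\,e,$$
as required.

*Case (d).* We use propagation of vacua [TUY, §§2.3–2.4]. A level-one vacuum block on a compact Riemann surface determines a linear form on $L^{\otimes m}$ for any $m$ distinct points with local coordinates. These forms have three properties:

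- They are compatible with inserting $\mathbf 1$.
- Their values on currents are symmetric meromorphic differentials with poles only at coinciding points.
- The Laurent expansion of a current at a marked point is given by the action of its modes on the corresponding factor $L$.

Hence (8) holds, and the residues (3) reproduce the given forms on $L^{\otimes m}$. So they vanish on $N$. Nonzero blocks exist in every genus $g$: by the Verlinde formula [F], they form a space of dimension $|Z(G)|^g$.

**Part 3.** For $i\ne j$ we have $h_ih_j=0$ as matrices. So $h_iK_\epsilon(x,y)h_j$ tends to $h_iA_\epsilon(x)h_j$ as $y\to x$. Put $\Delta=\sum_i\delta_ih_i$. By (13) and the exponential formula for set partitions,
$$W^\epsilon(x.h_1,\dots,x.h_r)=[\delta_1\cdots\delta_r]\exp\tau\big(\log(1+\Delta A_\epsilon)\big)=[\delta_1\cdots\delta_r]\det(1+\Delta A_\epsilon)^{1/2}.$$

The transposition argument above shows that $A_\epsilon$ is antisymmetric. So is $\Delta^{-1}=\sum_i\delta_i^{-1}h_i$. With our normalisation $\det=(-1)^r\operatorname{Pf}^2$, so
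$$\det(1+\Delta A_\epsilon)^{1/2}=\delta_1\cdots\delta_r\operatorname{Pf}(\Delta^{-1}+A_\epsilon).$$
The sign is fixed by the constant term, which is 1 on both sides. The coefficient of $\delta_1\cdots\delta_r$ is $\operatorname{Pf}(A_\epsilon)=\operatorname{Pf}(\Phi+\mathcal M_\epsilon)$. Now apply (14). ∎

For $\mathfrak{gl}_r$ with $h_i=E_{ii}$, the same computation gives $\det(1+\Delta A_\epsilon)$, whose coefficients are the principal minors of $A_\epsilon$. This recovers (2) for every $\Sigma$ and $S$.
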